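\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\ot{\otimes}
\def\K{\mathbb K}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\Pat{\mathcal P}
\def\Ord{\mathcal O}
\def\U{\mathcal U}
\def\G{\mathcal G}
\def\RR{\mathbf R}
\def\Al{\mathbf A}
\def\one{\mathbf 1}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{The free commutative algebra of corner tree formulas}
\author{Claude}
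\date{Autonomous unpublished manuscript}

\begin{abstract}
Corner trees were introduced by C. Even-Zohar and C. Leng in order to count patterns in a permutation in almost linear time. The dimension of the space of statistics that they span had been found by computer for small trees. We determine all the linear relations between corner trees, we prove that they span a polynomial algebra, and we give its generators. This yields the dimension in every degree, together with its asymptotic behaviour. We also show that trees with more than $k$ vertices produce no new formula for patterns of size at most $k$, and that exactly eight patterns of each size $k\geq 4$ are counted by a corner tree formula.
\end{abstract}

\maketitle

\section*{Introduction}

Any permutation $\pi$ defines a function $\#\pi$ on the set of all permutations, which counts the occurrences of $\pi$ as a pattern. The linear combinations of these functions include classical rank statistics, such as the number of inversions. They form a filtered algebra $\Pat=\bigcup_k\Pat_k$ for the pointwise product, which is free commutative by a theorem of Y. Vargas, see \cite{Vargas}.

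To evaluate such functions quickly, C. Even-Zohar and C. Leng defined in \cite{EZL} the notion of corner tree. It is a rooted tree in which each vertex is required to lie in a prescribed quadrant with respect to its parent. The occurrences of a fixed corner tree in a permutation of size $n$ may be counted in time $O(n\log n)$, in arithmetic operations. The same holds for any linear combination of these numbers, which is called a corner tree formula. Let $\C_k\subseteq\Pat_k$ be the space of formulas whose trees have at most $k$ vertices, let $\C$ be the union of the $\C_k$, and let $d_k$ be the dimension of $\C_k/\C_{k-1}$.

It is shown in \cite{EZL} that every pattern of size at most three has a formula, as do eight patterns of size four, and that $d_4=23$. A few further values, beginning with $d_5=100$, were obtained by computer, see \cite{EZL} and \cite{DV}. The missing direction in degree four is a serious obstacle: B. Dudek and P. Gawrychowski proved in \cite{DG} that counting the other sixteen patterns is equivalent to counting $4$-cycles in sparse graphs. Larger families of trees, which reach more patterns at a higher cost, were introduced by G. Beniamini and N. Lavee in \cite{BL}, and by J. Diehl and E. Verri in \cite{DV}. As far as we know, the problem of describing the space $\C$ itself, and in particular of finding $d_k$ for all $k$, has remained open.
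\medskip

We solve this problem here. Our main theorem states that $\C$ is a polynomial algebra on an explicit set of trees $\B$. We also prove that:
\begin{enumerate}
\item $\C\cap\Pat_k=\C_k$, so that no cancellation between large trees gives a new formula for small patterns;
\item the numbers $d_k$ are given by
$$\sum_{k\geq 0}d_kx^k=(1+R(x))^2\prod_{n\geq 1}(1-x^n)^{m_n},$$
where $R(x)$ is the solution of
$$R(x)=x\,(1+R(x))^2\exp\Bigl(\sum_{j\geq 1}R(x^j)/j\Bigr)$$
and $\sum m_nx^n=R(x)+\frac12\bigl(R(x)^2-R(x^2)\bigr)$;
\item for $k\geq 4$, a pattern of size $k$ has a corner tree formula if, and only if, it comes from a monotone pattern by exchanging, or not, the first two entries and the last two entries.
\end{enumerate}
\medskip

The earlier values of $d_k$ were ranks of large matrices. Our argument needs no such computation, and goes as follows:
\begin{enumerate}
\item we replace quadrants by signs, which turns corner trees into forests with edges of three colours; two of the colours satisfy the three-term relation of A. Varchenko and I. Gelfand, see \cite{VG};
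\item using an identity of C. Greene, see \cite{Greene} and \cite{BF}, we send the leading term of a forest to a rational function, and we show by looking at poles that there is no other relation;
\item we forget the labels of the vertices; a path of one colour is then a word modulo shuffles, and D. Radford's theorem provides a basis.
\end{enumerate}
\medskip

Section $1$ contains the definitions concerning patterns and corner trees. Coloured forests are introduced in section $2$, and their rational functions in section $3$.

In section $4$ we prove that normal forests are linearly independent. We construct the generators of $\C$ in section $5$, and we count them in section $6$. The last section deals with single patterns.

\subsection*{Notation} We work over a field $\K$ of characteristic zero. We write $[n]$ for $\{1,\dots,n\}$ and $S_n$ for the symmetric group. The space of coinvariants of an $S_n$-module $M$ is denoted $M_{S_n}$; recall that this functor is exact. The number of edges of a graph $H$ is denoted $\vert H\vert$.
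\bigskip

\section{Patterns and corner trees}
\medskip

We regard $\tau\in S_n$ as the set $[n]$ with two total orders: $p<_1q$ when $p<q$, and $p<_2q$ when $\tau(p)<\tau(q)$. Every finite set with two total orders is isomorphic to a unique permutation. We think of $<_1$ as going from west to east, and of $<_2$ as going from south to north.

\begin{definition} For $\pi\in S_k$ and $\tau\in S_n$, let $\#\pi(\tau)$ be the number of subsets of $\tau$ which are isomorphic to $\pi$. The space $\Pat_k$ is the span of the functions $\#\pi$ with $\pi$ of size at most $k$. The empty pattern gives the constant function $1$.
\end{definition}

If $\tau$ is not larger than $\pi$, then $\#\pi(\tau)$ is $1$ for $\tau=\pi$ and $0$ otherwise. So the functions $\#\pi$ are linearly independent.

\begin{definition} (see \cite{EZL}) A {\it corner tree} is a rooted tree in which every vertex other than the root has one of the labels NE, NW, SE, SW. An {\it occurrence} of it in $\tau\in S_n$ is a map $\varphi$ from the set of vertices to $[n]$, not necessarily injective, with the following property: if $u$ is the parent of $v$, then $\varphi(v)$ lies in the open quadrant with corner $\varphi(u)$ given by the label of $v$.

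The space $\C_k$ is spanned by $1$ and by the functions which count the occurrences of corner trees with at most $k$ vertices. We put $\C:=\bigcup_k\C_k$ and $d_k:=\dim \C_k/\C_{k-1}$, where $\C_{-1}=\Pat_{-1}=0$.
\end{definition}

\begin{notation}\label{notationN} For a set $V$ with $k$ elements, let $\Ord(V)$ be the space of functions on the set of total orders of $V$. An element $f$ of $\Ord(V)\ot\Ord(V)$ is a function of two total orders. For $\tau\in S_n$, we put
$$N(f)(\tau):=\sum_{\varphi}f(\varphi^*{<_1},\varphi^*{<_2}),$$
where $\varphi$ runs over the injective maps $V\to[n]$. For $\pi\in S_k$, we denote by $\one_\pi$ the characteristic function of the pairs of orders which are isomorphic to $\pi$.
\end{notation}

\begin{remark}\label{remarkN} The functions $\one_\pi$ form a basis of the invariants of $S_k$ in $\Ord([k])\ot\Ord([k])$, and $N(\one_\pi)=k!\,\#\pi$. Hence $N$ induces an isomorphism from $(\Ord([k])\ot\Ord([k]))_{S_k}$ onto the span of the $\#\pi$ with $\pi\in S_k$, and so onto $\Pat_k/\Pat_{k-1}$.
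\end{remark}
\bigskip

\section{Coloured forests}
\medskip

Let $p$ and $q$ be points of a set with two total orders. For $i=1,2$, we let $s_i(p,q)$ be $1$, $0$ or $-1$ according to whether $p<_iq$, $p=q$ or $q<_ip$. The product $s_0:=s_1s_2$ is symmetric in $p$ and $q$. We denote by $\delta(p,q)$ the Kronecker symbol.

\begin{definition} A {\it coloured forest} on $V$ is a forest $F$ with set of vertices $V$, whose edges have colours $0$, $1$ or $2$, the edges of colours $1$ and $2$ being oriented. We denote by $F_i$ the forest on $V$ formed by the edges of colour $i$. For $\tau\in S_n$, we put
$$\langle F\rangle(\tau):=\sum_{\varphi:V\to[n]}\ \prod_{i=0}^2\ \prod_{uv\in F_i}s_i(\varphi(u),\varphi(v)),$$
where the sum runs over all maps. We also define the element
$$f_F:=\prod_{i=0}^2\ \prod_{uv\in F_i}s_i(u,v)$$
of $\Ord(V)\ot\Ord(V)$. The span of all the $f_F$ is denoted $\U(V)$.
\end{definition}

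\begin{lemma}\label{lemmaspan} The space $\C_k$ is spanned by the functions $\langle F\rangle$, where $F$ has at most $k$ vertices. Moreover:
\begin{enumerate}
\item $\langle F\sqcup F'\rangle=\langle F\rangle\langle F'\rangle$, so that $\C$ is a filtered subalgebra of $\Pat$;
\item if $F$ has $k$ vertices, then $\langle F\rangle-N(f_F)$ belongs to $\Pat_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof} Two points have five possible relative positions. The space of functions of the relative position has two bases: the first consists of $\delta$ and the characteristic functions of the four quadrants, and the second is $\{\delta,1,s_0,s_1,s_2\}$.

Take a rooted tree with at most $k$ vertices, put one of these functions on each edge, and sum their product over all maps to $[n]$. The result is multilinear in the functions. An edge carrying $\delta$ may be contracted, and an edge carrying $1$ may be deleted. Consider the span of all these sums and of the constant $1$. The first basis shows that it is $\C_k$. The second one shows that it is spanned by the $\langle F\rangle$, the empty forest included.

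Point (1) is clear. For (2), group the maps $\varphi$ according to the partition of $V$ into fibres. The injective maps give $N(f_F)$. Any other partition gives $N(g)$, for a function $g$ of two orders on a smaller set.
\end{proof}

\begin{definition} For $i=1,2$, an {\it $i$-block} of $F$ is the set of vertices of a connected component of $F_i$ which has at least one edge. A {\it $0$-block} is the pair of ends of an edge of colour $0$. The {\it frame} of $F$ is the set $V$ together with the family of all its blocks and their colours.

Fix a numbering of $V$. An oriented forest on $V$ is {\it linear} if each of its components is a directed path which starts at its vertex of lowest number. A coloured forest $F$ is {\it normal} if $F_1$ and $F_2$ are linear.
\end{definition}

\begin{lemma}\label{lemmastraight} Let $F$ be a coloured forest on a set $V$ with $k$ elements. There exist integers $c_H$, indexed by the normal forests $H$ on $V$, such that
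$$f_F=\sum_Hc_Hf_H\qquad{\rm and}\qquad\langle F\rangle-\sum_Hc_H\langle H\rangle\in\C_{k-1}.$$
If $c_H\neq 0$, then $H$ has the same frame as $F$, or $\vert H\vert<\vert F\vert$.
\end{lemma}

\begin{proof} Reversing an oriented edge changes the signs of $f_F$ and of $\langle F\rangle$. So we may root each $1$-block and each $2$-block at its lowest vertex, and orient its edges away from this root.

For $s=s_1$ or $s=s_2$, and for any three points, distinct or not, one checks that
\begin{equation}\label{three}
s(p,q)s(p,r)=s(p,q)s(q,r)+s(p,r)s(r,q)+1-\delta(p,q)\delta(p,r).
\end{equation}
If $F$ is not normal, some block contains two edges $u\to v$ and $u\to w$, and we apply \eqref{three} to them. The first two terms on the right give forests with the same frame, in which the sum of the distances to the root of this block has increased. The third term gives a forest with fewer edges. The last term does not contribute to $f_F$; its contribution to $\langle F\rangle$ is given by a forest with $k-2$ vertices. The sum of distances is bounded, so the process ends.
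\end{proof}
\bigskip

\section{Rational functions attached to forests}
\medskip

Let $z=(z_v)_{v\in V}$ and $w=(w_v)_{v\in V}$ be two families of variables.

\begin{notation} For an oriented forest $H$ on $V$, we put
$$\omega_H(z):=\prod_{u\to v}\frac 1{z_v-z_u},\qquad s_H:=\prod_{u\to v}s(u,v)\in\Ord(V),$$
where $s(u,v)$ is $1$ if $u$ precedes $v$, and $-1$ otherwise. We identify a total order $\sigma$ with a word, and with a directed path, which defines $\omega_\sigma$.

Given an ordered partition $\alpha=(B_1,\dots,B_r)$ of $V$, we define a linear map $\Psi_\alpha:\Ord(V)\longrightarrow\K(z)$ by
$$\Psi_\alpha(f):=\sum f(\sigma_1\cdots\sigma_r)\,\omega_{\sigma_1}(z)\cdots\omega_{\sigma_r}(z),$$
where $\sigma_j$ runs over the total orders of $B_j$, and $\sigma_1\cdots\sigma_r$ is their concatenation.
\end{notation}

The next Lemma is a form of Greene's identity for forests, see \cite{Greene} and \cite{BF}. We include its short proof.

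\begin{lemma}\label{lemmaGreene} We have $\Psi_\alpha(s_H)=0$, unless $H$ induces a connected graph on each part of $\alpha$. If the parts of $\alpha$ are the components of $H$, then $\Psi_\alpha(s_H)=2^{\vert H\vert}\omega_H(z)$.
\end{lemma}

\begin{proof} An edge between two different parts contributes a constant sign, and the sum factors over the parts. So we may suppose that $\alpha=(V)$. We argue by induction, the case of one vertex being trivial.

Let $v$ be a vertex of degree at most one, and let $\sigma$ be an order on $V\setminus\{v\}$. Inserting $v$ between two consecutive letters $a$ and $b$ multiplies $\omega_\sigma$ by
$$\frac 1{z_v-z_a}-\frac 1{z_v-z_b}.$$
At the two ends of $\sigma$ the same formula holds, if we omit the term of the missing letter. For a given letter $u$, these factors add up to $1/(z_v-z_u)$ over the positions after $u$, and to $-1/(z_v-z_u)$ over the positions before $u$.

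If $v$ is isolated, the total is therefore zero. If $v$ is a leaf with edge $u\to v$, the signed total is $2/(z_v-z_u)$. Reversing this edge changes the sign of both sides of the formula.
\end{proof}

\begin{lemma}\label{lemmares} Fix a partition $\gamma$ of $V$. Each of the following families is linearly independent over any field of constants containing $\K$:
\begin{enumerate}
\item the functions $\omega_X(z)$, where $X$ is a linear forest with components $\gamma$;
\item the functions $\omega_D(z)\omega_D(w)$, where $D$ is a non-oriented forest with components $\gamma$.
\end{enumerate}
In {\rm (2)} we use the same orientation in both factors; the product does not depend on it.
\end{lemma}

\begin{proof} Different parts involve disjoint sets of variables, so it suffices to treat the case of one part. We root all trees at the lowest vertex $v_1$, and we orient them away from it.

For an order $\sigma=v_1v_2\cdots v_k$, let $\Res_\sigma$ be the operation which takes the residue at $z_{v_2}=z_{v_1}$, then at $z_{v_3}=z_{v_1}$, and so on. The function $\omega_T$ has a pole at $z_{v_2}=z_{v_1}$ only when $v_2$ is a child of $v_1$. The residue is then the function of the tree obtained by contracting this edge. By induction, $\Res_\sigma\omega_T$ is $1$ if every vertex other than $v_1$ comes after its parent in $\sigma$, and is $0$ otherwise. Applied to paths, this proves (1).

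Suppose now that $\sum c_T\,\omega_T(z)\omega_T(w)=0$ is a non-trivial relation. Among the trees with $c_T\neq 0$, choose $T$ for which the sum of the depths of the vertices is minimal. Draw $T$ in the plane, and let $\sigma$ and $\sigma'$ be its preorders from left to right and from right to left. A vertex $u$ precedes $v$ in both orders if, and only if, $u$ is a proper ancestor of $v$ in $T$.

Apply $\Res_\sigma$ in the variables $z$, and $\Res_{\sigma'}$ in the variables $w$. If a tree $T'$ survives, then the parent in $T'$ of any vertex is one of its ancestors in $T$. So the depth of each vertex in $T'$ is at most its depth in $T$, with equality everywhere only when $T'=T$. By minimality, we get $c_T=0$, a contradiction.
\end{proof}

\begin{definition} A forest $X$ on $V$ is {\it transversal} to a partition $\gamma$ if no loop, multiple edge or cycle appears when each part of $\gamma$ is collapsed to a point. For a field $L\supseteq\K$, we denote by $L_\gamma$ the subfield of $L(z)$ generated over $L$ by the differences $z_v-z_u$, for $u$ and $v$ in the same part of $\gamma$.
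\end{definition}

\begin{lemma}\label{lemmatrans} The functions $\omega_X(z)$, where $X$ is a linear forest transversal to $\gamma$, are linearly independent over $L_\gamma$.
\end{lemma}

\begin{proof} Choose a forest $D$ with components $\gamma$. The field $L_\gamma$ is generated by the differences along the edges of $D$. Suppose that $\sum c_X\omega_X=0$ is a non-trivial relation, in which the $c_X$ are polynomials in these differences. Choose $X^*$ with $c_{X^*}\neq 0$ and with the largest possible number $e$ of edges. Denote by $\kappa(v)$ the component of $X^*$ which contains $v$, and substitute
$$z_v=t_{\kappa(v)}+\varepsilon y_v,$$
where the $t$'s, the $y$'s and $\varepsilon$ are new variables.

By transversality, $D\cup X^*$ is a forest, so $D$ remains a forest when the edges of $X^*$ are contracted. The linear forms $t_{\kappa(v)}-t_{\kappa(u)}$, for $uv\in D$, are thus independent. Consequently, each non-zero $c_X$ takes a non-zero value $\overline c_X(t)$ at $\varepsilon=0$.

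The order of the pole of $\omega_X$ at $\varepsilon=0$ is the number of edges of $X$ whose ends lie in the same component of $X^*$. When $c_X\neq 0$, this order is at most $e$, and it is equal to $e$ exactly when $X$ has the same components as $X^*$. Multiplying by $\varepsilon^e$ and setting $\varepsilon=0$, we obtain
$$\sum\overline c_X(t)\,\omega_X(y)=0,$$
where $X$ runs over linear forests with the same components as $X^*$. This contradicts point (1) of Lemma \ref{lemmares}, over the field $L(t)$.
\end{proof}
\bigskip

\section{The relations between corner trees}
\medskip

We now show that the relations used in Lemma \ref{lemmastraight} are the only ones.

\begin{theorem}\label{theoremindep} The functions $f_F$, where $F$ is a normal forest on $V$, form a basis of $\U(V)$.
\end{theorem}

\begin{proof} They span by Lemma \ref{lemmastraight}. Suppose that $\sum c_Ff_F=0$ is a non-trivial relation between them. If we orient the edges of colour $0$ in any way, then
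$$f_F=s_{F_0\cup F_1}\ot s_{F_0\cup F_2}.$$
Choose $F^*$ with $c_{F^*}\neq 0$ for which $\vert F^*_0\cup F^*_1\vert+\vert F^*_0\cup F^*_2\vert$ is maximal. Let $\alpha$ and $\beta$ be the partitions into components of $F^*_0\cup F^*_1$ and of $F^*_0\cup F^*_2$, with their parts in any order.

We apply $\Psi_\alpha\ot\Psi_\beta$, using the variables $z$ for the first factor and $w$ for the second one. Let $F$ be a forest with $c_F\neq 0$ whose term survives. By Lemma \ref{lemmaGreene}, the forest $F_0\cup F_1$ contains a spanning tree of each part of $\alpha$, and $F_0\cup F_2$ contains one of each part of $\beta$. By the choice of $F^*$, they have no other edges. So their components are exactly $\alpha$ and $\beta$. After dividing by a power of $2$, we get
\begin{equation}\label{relation}
\sum c_F\ \omega_{F_0}(z)\,\omega_{F_0}(w)\ \omega_{F_1}(z)\ \omega_{F_2}(w)=0,
\end{equation}
where the sum is taken over the normal forests with this property. One of them is $F^*$.

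Let $\gamma$ be the partition formed by the non-empty intersections of a part of $\alpha$ and a part of $\beta$, and let $F$ appear in \eqref{relation}. If $u$ and $v$ lie in the same part of $\gamma$, the unique path of $F$ from $u$ to $v$ is contained in both $F_0\cup F_1$ and $F_0\cup F_2$, hence in $F_0$. It follows that the components of $F_0$ are the parts of $\gamma$. As $F$ is a forest, $F_1$ and $F_2$ are transversal to $\gamma$.

For $L=\K(w)$, the coefficient of $\omega_{F_1}(z)$ in each term of \eqref{relation} belongs to $L_\gamma$. By Lemma \ref{lemmatrans}, the sum of the terms with $F_1=F_1^*$ is zero. The same Lemma, with $z$ and $w$ exchanged, allows us to impose also that $F_2=F_2^*$. What remains is a relation between the functions $\omega_{F_0}(z)\omega_{F_0}(w)$. Point (2) of Lemma \ref{lemmares} gives $c_{F^*}=0$, a contradiction.
\end{proof}

\begin{corollary}\label{corfilt} For all $k\geq 0$, the assignment $f_F\mapsto\langle F\rangle$ defines an isomorphism
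$$\U([k])_{S_k}\cong\C_k/\C_{k-1}.$$
The natural map $\C_k/\C_{k-1}\longrightarrow\Pat_k/\Pat_{k-1}$ is injective, and $\C\cap\Pat_k=\C_k$.
\end{corollary}

\begin{proof} By Theorem \ref{theoremindep}, there is a linear map $\U([k])\to\C_k/\C_{k-1}$ which sends $f_F$ to the class of $\langle F\rangle$ when $F$ is normal. By Lemma \ref{lemmastraight}, it does so for every $F$. It is therefore surjective and invariant under $S_k$.

By Lemma \ref{lemmaspan}, the composition
$$\U([k])_{S_k}\longrightarrow\C_k/\C_{k-1}\longrightarrow\Pat_k/\Pat_{k-1}$$
is induced by $N$. It is injective by Remark \ref{remarkN} and the exactness of coinvariants. So the first arrow is bijective and the second one is injective. We get that $\C_j\cap\Pat_{j-1}=\C_{j-1}$ for all $j$, and the last assertion follows by descending induction on $j$.
\end{proof}
\bigskip

\section{Freeness of $\C$ as a commutative algebra}
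\medskip

We first describe the generators.

\begin{definition} A {\it planted tree} is a connected coloured forest with a root, such that:
\begin{enumerate}
\item the edges of colours $1$ and $2$ point away from the root,
\item for $i=1,2$, each vertex is joined to at most one of its children by an edge of colour $i$.
\end{enumerate}
We denote by $\RR$ the set of isomorphism classes of planted trees. For $i=1,2$, the subset $\Al_i$ consists of the trees whose root is not on an edge of colour $i$.
\end{definition}

Given a non-empty word $a=a_1\cdots a_n$ in the alphabet $\Al_i$, let $[a]_i$ be the tree obtained by joining the roots of $a_1,\dots,a_n$ by a directed path of colour $i$, rooted at the root of $a_1$. The map $a\mapsto[a]_i$ is a bijection from the set of non-empty words onto $\RR$.

We fix a total order on each $\Al_i$. Recall that a {\it Lyndon word} is a non-empty word which is lexicographically smaller than all its non-trivial rotations.
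\medskip

The {\it incidence tree} of a connected coloured forest has as nodes its vertices and its blocks, each block being joined to the vertices that it contains. It is a tree, because the blocks divide the set of edges into subtrees, and it depends only on the frame. All its leaves are vertices, so its diameter is even. Therefore it has a unique central node, which we call the {\it centre} of the frame.

\begin{definition} The set $\B$ consists of the following coloured trees, whose roots are forgotten:
\begin{enumerate}
\item the elements of $\RR$ whose centre is the root;
\item the trees obtained from an unordered pair of elements of $\RR$, possibly equal, by joining the two roots with an edge of colour $0$, when this edge is the centre;
\item the trees $[a]_i$, for $i=1,2$ and $a$ a Lyndon word of length at least two in $\Al_i$, when the block formed by the roots of the letters is the centre.
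\end{enumerate}
The {\it degree} of a tree is its number of vertices.
\end{definition}

\begin{example} The element of degree one of $\B$ gives the size of a permutation. The element of degree two is an edge of colour $0$, and it gives $2(\#12-\#21)$. There are four elements of degree three. They are paths whose two edges have colours $(0,0)$, $(0,1)$, $(0,2)$ and $(1,2)$.
\end{example}

\begin{theorem}\label{theoremfree} The algebra $\C$ is the free commutative algebra on the elements $\langle b\rangle$, for $b\in\B$. The monomials of degree at most $k$ in these elements form a basis of $\C_k$.
\end{theorem}

The proof requires two Lemmas, and the following result of D. Radford (see \cite{Radford}, or Chapter 6 of \cite{Reutenauer}).

\begin{theorem}\label{theoremRadford} Consider the vector space spanned by the non-empty words in a totally ordered alphabet. The Lyndon words form a basis of its quotient by the span of the shuffle products of two non-empty words.
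\end{theorem}

\begin{notation} For a finite set $B$, let $\Lambda(B)$ be the span of the functions $\omega_T(z)$, where $T$ is an oriented tree on $B$. For a frame $\Phi$, we put
$$\Lambda_\Phi:=\bigotimes_B\Lambda(B),$$
where $B$ runs over the $1$-blocks and the $2$-blocks of $\Phi$. A coloured forest $F$ with frame $\Phi$ defines an element $\lambda_F\in\Lambda_\Phi$, the tensor product of the functions of its restrictions to these blocks.

We filter $\U(V)$ by the number of edges of the forests, and we denote by $\gr\U(V)$ the associated graded space.
\end{notation}

\begin{lemma}\label{lemmagr}
\begin{enumerate}
\item For any $v\in B$, the directed paths on $B$ which start at $v$ give a basis of $\Lambda(B)$.
\item The map $\sigma\mapsto\omega_\sigma$ identifies $\Lambda(B)$ with the span of the total orders of $B$, modulo shuffle products of two non-empty words.
\item The assignment $f_F\mapsto\lambda_F$ defines an isomorphism $\gr\U(V)\cong\bigoplus_\Phi\Lambda_\Phi$, where $\Phi$ runs over the frames on $V$. It commutes with the permutations of $V$.
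\end{enumerate}
\end{lemma}

\begin{proof} The function $\omega_T$ changes sign when an edge is reversed, and
$$\frac 1{(z_q-z_p)(z_r-z_p)}=\frac 1{(z_q-z_p)(z_r-z_q)}+\frac 1{(z_r-z_p)(z_q-z_r)}.$$
This is relation \eqref{three} without its last two terms. So the process of Lemma \ref{lemmastraight} writes $\omega_T$ in terms of paths starting at $v$. These are independent by Lemma \ref{lemmares}, which proves (1).

The characteristic function of the shuffles of two words is the product of the factors $\frac12(1+s(u,v))$ over the edges of two disjoint paths. It is a combination of functions $s_H$ with $H$ disconnected. By Lemma \ref{lemmaGreene}, the map $\sigma\mapsto\omega_\sigma$ sends shuffle products to zero. If $B$ has $n$ elements, the quotient by shuffle products has dimension $(n-1)!$, by Theorem \ref{theoremRadford}. Together with (1), this proves (2).

By Lemma \ref{lemmastraight} and Theorem \ref{theoremindep}, the normal forests give a basis of $\gr\U(V)$. By (1), they also give a basis of $\bigoplus_\Phi\Lambda_\Phi$. On both sides, the expansion of an arbitrary forest in this basis is computed by the same process. So the isomorphism which matches the two bases sends the class of $f_F$ to $\lambda_F$ for every $F$, and (3) follows.
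\end{proof}

Let $\G(V)$ be the sum of the spaces $\Lambda_\Phi$ over the connected frames on $V$. We also need the analogous sums over connected frames with a marked node, or a marked edge, of the incidence tree. In each case we take $V=[k]$, we pass to the coinvariants of $S_k$, and we add over $k\geq 1$. We call the result the {\it unlabelled space}.

\begin{lemma}\label{lemmamarked} The unlabelled spaces of marked frames have the following bases, where $i=1$ or $2$:
\begin{enumerate}
\item for a marked vertex, the set $\RR$;
\item for a marked $0$-block, the unordered pairs of elements of $\RR$;
\item for a marked $i$-block, the Lyndon words of length at least two in $\Al_i$;
\item for a marked $0$-block with one of its vertices, the ordered pairs of elements of $\RR$;
\item for a marked $i$-block with one of its vertices, the words of length at least two in $\Al_i$.
\end{enumerate}
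\end{lemma}

\begin{proof} Each block which is not marked has a distinguished vertex, the one closest to the mark. In case (5), the marked block has one too. By Lemma \ref{lemmagr}, in cases (1), (2), (4) and (5) we get a basis by taking the forests whose $1$-blocks and $2$-blocks are directed paths starting at their distinguished vertices. This basis is permuted by $S_k$. So its orbits form a basis of the coinvariants, and they are the objects listed above.

In case (3), we use the same bases for the blocks which are not marked, and point (2) of Lemma \ref{lemmagr} for the marked one. When the labels are forgotten, a total order on the marked block becomes a word in $\Al_i$, and a shuffle product of orders becomes the shuffle product of the corresponding words. So the unlabelled space is the span of the words of length at least two, modulo shuffle products, and Theorem \ref{theoremRadford} applies.
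\end{proof}
\bigskip

\centerline{\bf Proof of Theorem \ref{theoremfree}}
\medskip

To give a connected frame is the same as to give a connected frame marked at its centre. Each unlabelled space of Lemma \ref{lemmamarked} is a direct sum over the isomorphism types of marked frames, and each element of its basis lies in one summand. In cases (1), (2) and (3), we keep the summands whose mark is the centre. This shows that $\B$ gives a basis of $\bigoplus_k\G([k])_{S_k}$.

Any frame is a disjoint union of connected ones, and $\Lambda_\Phi$ is the tensor product of the corresponding spaces. By Lemma \ref{lemmagr}, the space $\bigoplus_k(\gr\U([k]))_{S_k}$ is therefore the symmetric algebra on $\bigoplus_k\G([k])_{S_k}$.

It follows that the disjoint unions of elements of $\B$, with $k$ vertices in total, give a basis of $(\gr\U([k]))_{S_k}$. By exactness, they give a basis of $\U([k])_{S_k}$. Corollary \ref{corfilt} and point (1) of Lemma \ref{lemmaspan} now show that the monomials of degree $k$ in the $\langle b\rangle$ form a basis of $\C_k/\C_{k-1}$, for all $k$. \hfill$\square$
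\bigskip

\section{The dimension of $\C_k$}
\medskip

\begin{notation} For a series $P(x)=\sum_{n\geq 1}p_nx^n$, we write
$$\Exp(P):=\prod_{n\geq 1}(1-x^n)^{-p_n}=\exp\Bigl(\sum_{j\geq 1}P(x^j)/j\Bigr).$$
Let $R(x)=\sum r_kx^k$ and $G(x)=\sum g_kx^k$ be the generating series of $\RR$ and of $\B$, by number of vertices. We put
$$M(x):=R(x)+\tfrac12\bigl(R(x)^2-R(x^2)\bigr).$$
\end{notation}

The root of a planted tree carries at most one subtree by an edge of colour $1$, at most one by an edge of colour $2$, and a multiset of subtrees by edges of colour $0$. So $R$ is determined by the equation
\begin{equation}\label{eqR}
R=x\,(1+R)^2\Exp(R).
\end{equation}

\begin{theorem}\label{theoremdim} The dimensions $d_k=\dim\C_k/\C_{k-1}$ are given by
$$\sum_{k\geq 0}d_kx^k=\Exp(G)=(1+R)^2\Exp(-M).$$
\end{theorem}

\begin{proof} The first equality follows from Theorem \ref{theoremfree}.

The alphabets $\Al_1$ and $\Al_2$ have the same series $A(x)$. Let $\ell(x)$ be the series of all the Lyndon words in one of them. The non-empty words are counted by $R$. Every word is, in a unique way, a non-increasing product of Lyndon words (see \cite{Reutenauer}), so $\Exp(\ell)=1+R$.

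The incidence tree of a connected frame $\Phi$ gives an exact sequence
$$0\longrightarrow\K[{\rm edges}]\longrightarrow\K[{\rm nodes}]\longrightarrow\K\longrightarrow 0,$$
in which the edge between a vertex $v$ and a block $B$ is sent to $B-v$. It is compatible with isomorphisms of frames. We tensor it with $\Lambda_\Phi$, we add over $\Phi$, and we take coinvariants. By Lemma \ref{lemmamarked}, we obtain
$$G=\Bigl(R+\tfrac12\bigl(R^2+R(x^2)\bigr)+2(\ell-A)\Bigr)-\Bigl(R^2+2(R-A)\Bigr)=2\ell-M.$$
It remains to apply $\Exp$.
\end{proof}

\begin{example}\label{table} The first values are the following ones.
$$\begin{array}{c|rrrrrrrr}
k&1&2&3&4&5&6&7&8\\ \hline
r_k&1&3&13&64&344&1948&11487&69718\\
g_k&1&1&4&16&73&336&1719&9059\\
d_k&1&2&6&23&100&463&2323&12173
\end{array}$$
In particular, we recover that $\C_3=\Pat_3$, and that $\C_4$ has codimension one in $\Pat_4$.
\end{example}

The asymptotic behaviour follows by the method of P\'olya and Otter, for which we refer to Chapter VII of \cite{FS}.

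\begin{corollary} Let $\rho$ be the radius of convergence of $R$. There exists a constant $C>0$ such that
$$d_k\sim C\,\rho^{-k}k^{-5/2}.$$
The number $\rho$ satisfies $\zeta(\rho)=\frac12(\sqrt 2-1)e^{1-\sqrt 2}$, where $\zeta(x):=x\exp\bigl(\sum_{j\geq 2}R(x^j)/j\bigr)$.
\end{corollary}

Numerically, $1/\rho$ is close to $7.38$.

\begin{proof} Comparing with coloured paths and with coloured plane trees, we have $3^{k-1}\leq r_k\leq 12^{k-1}$. So $0<\rho<1$, and $\zeta$ is analytic in the larger disc $\vert x\vert<\sqrt\rho$. Equation \eqref{eqR} says that $R(x)=Y(\zeta(x))$, where $Y(u)$ is the solution of $Y=u\,\phi(Y)$, with $\phi(y)=(1+y)^2e^y$.

The function $\phi$ is entire and has positive coefficients. The positive solution of $\phi(y)=y\phi'(y)$ is $y_0=\sqrt 2-1$. By the smooth inverse-function schema (Theorems VI.6 and VII.2 of \cite{FS}), the series $Y$ has radius $u_0=y_0/\phi(y_0)$, and it extends to a $\Delta$-domain at $u_0$. Near this point it is a convergent series in $(1-u/u_0)^{1/2}$, which begins with $y_0-c(1-u/u_0)^{1/2}$, for some $c>0$.

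Since $Y$ and $\zeta$ have non-negative coefficients, and $\zeta$ converges beyond $\rho$, we have $\zeta(\rho)=u_0$. Moreover, $\zeta(x)=x+x^3/2+x^4/3+\cdots$. So $\zeta'(\rho)>0$, and $\vert\zeta(x)\vert<u_0$ for $\vert x\vert\leq\rho$, $x\neq\rho$.

Put $\Theta(u):=2\log(1+Y)-Y-Y^2/2$. Theorem \ref{theoremdim} gives
$$\sum_kd_kx^k=\exp\bigl(\Theta(\zeta(x))+h(x)\bigr),$$
where $h(x)=\frac12R(x^2)-\sum_{j\geq 2}M(x^j)/j$ is analytic for $\vert x\vert<\sqrt\rho$. We have
$$\frac{d\Theta}{dY}=\frac{1-2Y-Y^2}{1+Y}\qquad{\rm and}\qquad\frac{d\log u}{dY}=\frac{1-2Y-Y^2}{Y(1+Y)},$$
so $u\Theta'(u)=Y(u)$. The first singular term of $\Theta$ is thus $\frac{2c}3(1-u/u_0)^{3/2}$. Hence $\sum d_kx^k$ extends to a $\Delta$-domain at $\rho$, and its first singular term is a positive multiple of $(1-x/\rho)^{3/2}$. The transfer theorem (Theorem VI.4 of \cite{FS}) gives the result.
\end{proof}
\bigskip

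\section{Patterns which have a corner tree formula}
\medskip

The {\it complement} of $\pi\in S_k$ is the permutation $p\mapsto k+1-\pi(p)$. We denote by $1_k$ the identity of $S_k$, and by $\pi\oplus\pi'$ the permutation obtained by placing $\pi'$ to the north-east of $\pi$.

\begin{theorem}\label{theoremsingle} For $k\geq 4$ and $\pi\in S_k$, the following conditions are equivalent:
\begin{enumerate}
\item $\#\pi$ belongs to $\C$,
\item $\#\pi$ belongs to $\C+\Pat_{k-1}$,
\item $\pi$ or its complement is one of the permutations
$$1_k,\qquad 21\oplus 1_{k-2},\qquad 1_{k-2}\oplus 21,\qquad 21\oplus 1_{k-4}\oplus 21.$$
\end{enumerate}
\end{theorem}

The obstruction is the following configuration. For $k=4$, it picks out the sixteen hard patterns of \cite{DG}.

\begin{definition} A {\it circuit} of $\pi$ is a cyclic sequence of distinct points $p_1,\dots,p_{2m}$, with $m\geq 2$, such that:
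\begin{enumerate}
\item the intervals $I_t$ of the order $<_1$ with ends $p_{2t-1}$ and $p_{2t}$ are pairwise disjoint,
\item the intervals $J_t$ of the order $<_2$ with ends $p_{2t}$ and $p_{2t+1}$ are pairwise disjoint,
\end{enumerate}
where $1\leq t\leq m$ and $p_{2m+1}=p_1$. Its {\it size} is the sum of the cardinalities of these $2m$ intervals.
\end{definition}

\begin{lemma}\label{lemmacircuit} If $\pi\in S_k$ has a circuit, then $\one_\pi\notin\U([k])$.
\end{lemma}

\begin{proof} Take a circuit of minimal size. We claim that any point $q\in I_s\cap J_t$ is one of the $p_j$. Suppose that it is not. After a rotation, we may assume that $s=1$. If $t=1$, we replace $p_2$ by $q$. If $t\geq 2$, we take the sequence $q,p_2,\dots,p_{2t}$. In both cases we get a circuit of smaller size, which proves the claim.

The point $p_{2t}$ lies in $I_t\cap J_t$, and $p_{2t+1}$ lies in $I_{t+1}\cap J_t$, with indices modulo $m$. As $m\geq 2$, each intersection $I_s\cap J_t$ has at most one point.

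Let $\alpha$ be the partition of $[k]$ into the intervals $I_t$ and singletons, ordered by $<_1$. Let $\beta$ be the partition into the intervals $J_t$ and singletons, ordered by $<_2$.

Suppose that $(\Psi_\alpha\ot\Psi_\beta)(f_F)\neq 0$. By Lemma \ref{lemmaGreene}, the forest $F$ induces a tree on each of the $2m$ intervals, and these trees have no common edge. If $n$ is the size of the circuit, their union has $n-2m$ edges and $n-2m$ vertices, which is impossible in a forest. So $\Psi_\alpha\ot\Psi_\beta$ vanishes on $\U([k])$.

The pairs of orders which occur in $\Psi_\alpha\ot\Psi_\beta$ are obtained by rearranging $<_1$ inside the parts of $\alpha$, and $<_2$ inside the parts of $\beta$. An isomorphism from $(<_1,<_2)$ to such a pair preserves each part of $\alpha$ and each part of $\beta$. As these parts meet in at most one point, it is the identity. So $(\Psi_\alpha\ot\Psi_\beta)(\one_\pi)$ has exactly one non-zero term, and it does not vanish.
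\end{proof}

\begin{lemma}\label{lemmanocircuit} If $k\geq 4$ and $\pi\in S_k$ has no circuit, then $\pi$ satisfies condition {\rm (3)} of Theorem \ref{theoremsingle}.
\end{lemma}

\begin{proof} Let $2\leq i\leq k-2$, let $W:=\pi([i])$, and let $E$ be its complement in $[k]$. Put $j:=\max(\min W,\min E)$. If both $W$ and $E$ contain a value larger than $j$, then the cuts after position $i$ and after value $j$ define four non-empty quadrants. Choosing one point in each, in the order SW, NW, NE, SE, we get a circuit.

So one of the two sets has no value larger than $j$. It is not the set whose minimum is $j$, since each set has at least two elements. Hence $\pi([i])$ is an initial or a final segment of $[k]$.

These segments are nested and proper, so they are all initial or all final. Passing to the complement, we may assume that they are initial. Then $\pi(\{1,2\})=\{1,2\}$, and $\pi(i)=i$ for $3\leq i\leq k-2$, which is the assertion.
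\end{proof}
\bigskip

\centerline{\bf Proof of Theorem \ref{theoremsingle}}
\medskip

It is clear that (1) implies (2). Assume (2). By Corollary \ref{corfilt}, we have $\#\pi\in\C_k+\Pat_{k-1}$, so $\#\pi=N(f)$ for some $f\in\U([k])$. By Remark \ref{remarkN}, the average of $f$ over $S_k$ is $\one_\pi/k!$. So $\one_\pi$ belongs to $\U([k])$, and Lemmas \ref{lemmacircuit} and \ref{lemmanocircuit} give (3).
\medskip

Assume (3). Exchanging north and south preserves $\C$, so it suffices to treat the four listed permutations. A path with $n$ vertices and labels NE counts $\#1_n$.

For $n\geq 3$, take such a path with $n-2$ vertices, and attach two leaves to the north-east of its last vertex. The number of occurrences of this tree is
$$2\,\#1_n+2\,\#(1_{n-2}\oplus 21)+\#1_{n-1}.$$
So $\#(1_{n-2}\oplus 21)$ belongs to $\C$, and by symmetry $\#(21\oplus 1_{n-2})$ does too.

For $k\geq 5$, take a path with $k-4$ vertices. Attach two leaves to the north-east of its last vertex, and two leaves to the south-west of its first vertex. The number of occurrences is $4\,\#(21\oplus 1_{k-4}\oplus 21)$, plus a combination of patterns already treated.

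The remaining pattern is $2143$. It is treated in \cite{EZL}, and it may also be dealt with as follows. Take $\alpha=(\{1,2\},\{3,4\})$ and $\beta=(\{1,3\},\{2,4\})$. The map $\Psi_\alpha\ot\Psi_\beta$ has rank one. By the proof of Lemma \ref{lemmacircuit}, it vanishes on $\U([4])$ but not on $\one_{1324}$. As $d_4=23$, an $S_4$-invariant function lies in $\U([4])$ if, and only if, it lies in the kernel of this map. This is the case for $\one_{2143}$, because the two leftmost points of $2143$ are its two lowest points. Therefore $\#2143\in\C_4+\Pat_3=\C_4$. \hfill$\square$
\bigskip

\subsection*{Final comment} Our results describe exactly what linear combinations of corner trees can count. Since $\C$ is an algebra, polynomial expressions in corner trees give nothing more. They are not lower bounds for arbitrary algorithms, and they do not determine the spaces spanned by the larger families of \cite{BL} and \cite{DV}.

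\begin{thebibliography}{99}

\bibitem{BL} G. Beniamini, N. Lavee, {\it Counting permutation patterns with multidimensional trees}, arXiv preprint (2024).

\bibitem{BF} A. Boussicault, V. F\'eray, {\it Application of graph combinatorics to rational identities of type $A$}, Electron. J. Combin. 16 (2009), R145.

\bibitem{DV} J. Diehl, E. Verri, {\it Efficient counting of permutation patterns via double posets}, arXiv preprint (2024).

\bibitem{DG} B. Dudek, P. Gawrychowski, {\it Counting $4$-patterns in permutations is equivalent to counting $4$-cycles in graphs}, 31st International Symposium on Algorithms and Computation (ISAAC 2020), LIPIcs 181.

\bibitem{EZL} C. Even-Zohar, C. Leng, {\it Counting small permutation patterns}, Proceedings of the 2021 ACM-SIAM Symposium on Discrete Algorithms (SODA), 2288--2302.

\bibitem{FS} P. Flajolet, R. Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, 2009.

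\bibitem{Greene} C. Greene, {\it A rational-function identity related to the Murnaghan--Nakayama formula for the characters of $S_n$}, J. Algebraic Combin. 1 (1992), 235--255.

\bibitem{Radford} D. E. Radford, {\it A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979), 432--454.

\bibitem{Reutenauer} C. Reutenauer, {\it Free Lie Algebras}, London Math. Soc. Monographs, New Series 7, Oxford University Press, 1993.

\bibitem{VG} A. N. Varchenko, I. M. Gelfand, {\it Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. 21 (1987), 255--270.

\bibitem{Vargas} Y. Vargas, {\it Hopf algebra of permutation pattern functions}, 26th International Conference on Formal Power Series and Algebraic Combinatorics (FPSAC 2014), Discrete Math. Theor. Comput. Sci. Proc. AT, 839--850.

\end{thebibliography}

\end{document}
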